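# A short proof of the log-Sobolev inequality for two projections, with the optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiai and Ueda proved that $-\chi_{\rm proj}(p,q)\le\varphi^*(p:q)$ for pairs of projections satisfying certain regularity conditions. We give a short proof of the stronger inequality $-\chi_{\rm proj}(p,q)\le\frac12\varphi^*(p:q)$ for all pairs. We test the definition of the liberation gradient on powers of $(2p-1)(2q-1)$, and then use a monotone rearrangement and the inequality $(\log\sin)''\le-1$. We also show that the constant $\frac12$ is optimal.

## 1. Introduction

Let $p,q$ be projections in a tracial $W^*$-probability space $(\mathcal M,\tau)$. Let $\chi_{\rm proj}(p,q)\in[-\infty,0]$ be their free entropy and $\varphi^*(p:q)\in[0,\infty]$ their mutual free Fisher information. The definitions are recalled in §2.

**Theorem.** *For every pair of projections,*
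$$-\chi_{\rm proj}(p,q)\le\tfrac12\,\varphi^*(p:q).$$
*No constant smaller than $\frac12$ works for all pairs.*

### Previous results

Hiai and Ueda [HU, Theorem 2.1] proved the inequality with constant $1$. They assume that the pair is in generic position and that its spectral measure has a density satisfying a weighted $L^3$ condition and an endpoint integrability condition. Theirs is the only proof I know for general traces $\tau(p),\tau(q)$.

Their proof starts from the Hiai–Petz formula for $\chi_{\rm proj}$ [HP]. It builds a tilted random matrix model on a product of Grassmannians, computes the Ricci curvature, and applies the Bakry–Émery theorem. It then passes to the limit using a further large deviation principle and weighted potential theory. Two approximation arguments finish the proof. These rest on an explicit formula for $\varphi^*$ and on weighted norm inequalities for the Hilbert transform.

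When $\tau(p)=\tau(q)=\frac12$, the formulas of Izumi and Ueda [IU, Lemmas 4.1 and 4.2] reduce the problem, for regular densities, to the free log-Sobolev inequality on the circle. That inequality gives the constant $\frac12$ in this case. It was proved with random matrices by Hiai, Petz and Ueda [HPU], and by mass transport by Popescu [P]. For other traces the relevant measure on the circle has atoms, and hence infinite logarithmic energy.

The papers [CK, IU, H] study a different statement, the identity between $-\chi_{\rm proj}$ and free mutual information.

### What is new

The proof in §3 keeps the starting point of [HU], the Hiai–Petz formula, which says nothing about Fisher information. It needs none of the other ingredients listed above. The analytic tools are Fejér's theorem, Fatou's lemma, dominated convergence and Cauchy–Schwarz. We also remove all hypotheses on the pair and find the best universal constant.

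Combining a monotone map with a tangent-line inequality is the method of Cordero-Erausquin [CE], following Otto and Villani [OV]. Ledoux and Popescu [LP] and Popescu [P] applied it to logarithmic energies. The passage to the circle appears in [IU, H], and Step 1 below is a variant of Voiculescu's computation in [V, §12].

Two observations make these ideas work here with no regularity theory.

1. The terms of the liberation derivation that involve $\tau(p)$ and $\tau(q)$ cancel the self-interaction of the atoms exactly. So all traces can be treated at once, by deleting the diagonal from every double integral.
2. The Fisher information never has to be computed. A one-sided weak inequality is enough, and it extends to monotone maps by Fatou's lemma.

## 2. Definitions and the entropy formula

Put
$$\alpha=\tau(p),\quad \beta=\tau(q),\quad a=|\alpha-\beta|,\quad b=|\alpha+\beta-1|,$$
$$r=2p-1,\quad s=2q-1,\quad u=rs.$$
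Then $r^2=s^2=1$, and $u$ is unitary.

### Fisher information

Voiculescu's liberation derivation [V] is given by $\partial r=r\otimes1-1\otimes r$ and $\partial s=0$. For a word $w$ in the letters $r,s$, put
$$D(w)=(\tau\otimes\tau)(\partial w)=\sum_{w=w_1rw_2}\big(\tau(w_1r)\tau(w_2)-\tau(w_1)\tau(rw_2)\big).\tag{1}$$
Reversing the word gives $D(w^*)=-\overline{D(w)}$.

If some $j\in L^2(W^*(p,q))$ satisfies $\tau(jw)=D(w)$ for all words $w$, then $j$ is called the *liberation gradient*, and $\varphi^*(p:q)=\|j\|_2^2$. Otherwise $\varphi^*(p:q)=\infty$. Stated with words, this definition makes sense whether or not $p$ and $q$ are algebraically free.

### Entropy

Let $P_N,Q_N$ be independent, uniformly distributed $N\times N$ projections of fixed ranks, with normalized traces tending to $\alpha,\beta$. Let $\pi_N(m,\varepsilon)$ be the probability that their mixed moments of degree at most $m$ lie within $\varepsilon$ of those of $(p,q)$. Then
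$$\chi_{\rm proj}(p,q)=\inf_{m,\varepsilon}\limsup_{N\to\infty}N^{-2}\log\pi_N(m,\varepsilon).$$

We use the standard structure of two projections. Let $\alpha_{11},\alpha_{10},\alpha_{01},\alpha_{00}$ be the traces of $p\wedge q$, $p\wedge q^\perp$, $p^\perp\wedge q$, $p^\perp\wedge q^\perp$. On the complement of these four projections, $(p,q)$ is a direct integral of the pairs
$$\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}x&\sqrt{x(1-x)}\\\sqrt{x(1-x)}&1-x\end{pmatrix}.$$
There the trace is $\int{\rm tr}_2(\cdot)\,d\nu(x)$ for a finite measure $\nu$ on $(0,1)$, where ${\rm tr}_2$ is the normalized trace. The pair is *in generic position* if $\alpha_{00}\alpha_{11}=\alpha_{01}\alpha_{10}=0$.

The following is the only result from free probability that we quote.

**Hiai–Petz formula** [HP, Theorem 3.2 and Proposition 3.3]. *If $(p,q)$ is in generic position, then*
$$\chi_{\rm proj}(p,q)=\frac14\iint\log|x-y|\,d\nu\,d\nu+\frac a2\int\log x\,d\nu+\frac b2\int\log(1-x)\,d\nu-C,$$
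*where $C$ is a finite constant depending only on $\alpha,\beta$. Otherwise $\chi_{\rm proj}(p,q)=-\infty$. A free pair has $\chi_{\rm proj}=0$.*

### The formula on the circle

Write $u=e^{i\Theta}$, and let $\mu$ be the distribution of $\Theta$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$. On the block with $x=\cos^2(\theta/2)$, the eigenvalues of $u$ are $e^{\pm i\theta}$. Hence $\mu$ is the even probability measure
$$\mu=(\alpha_{11}+\alpha_{00})\delta_0+(\alpha_{10}+\alpha_{01})\delta_\pi+\tilde\nu,$$
where $\tilde\nu$ is the even measure whose image under $\theta\mapsto\cos^2(\theta/2)$ is $\nu$.

Call $\mu$ *admissible* if $\mu\{0\}=b$, $\mu\{\pi\}=a$, and $\mu$ has no other atoms. Since $b=|\alpha_{11}-\alpha_{00}|$ and $a=|\alpha_{10}-\alpha_{01}|$, this says exactly that the pair is in generic position and $\nu$ has no atoms.

Write $\iint_{\ne}$ for integration over $\{(\theta,\eta)\in\mathbb T^2:\theta\ne\eta\}$, and set
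$$\ell(\theta)=\log\Big|\sin\frac\theta2\Big|,\qquad L(\mu)=\iint_{\ne}\ell(\theta-\eta)\,d\mu(\theta)\,d\mu(\eta)\in[-\infty,0].$$
For $x=\cos^2(\theta/2)$ and $y=\cos^2(\eta/2)$ we have
$$\log|x-y|=\ell(\theta-\eta)+\ell(\theta+\eta),\qquad\log x=2\ell(\theta-\pi),\qquad\log(1-x)=2\ell(\theta).$$
Since $\tilde\nu$ is even and $\ell(\pi)=0$, the Hiai–Petz formula for admissible $\mu$ reads
$$\chi_{\rm proj}(p,q)=\tfrac12L(\mu)-C.\tag{2}$$

Let $\mu_0$ be the measure attached in the same way to a free pair with traces $\alpha,\beta$. That pair has entropy $0>-\infty$. So $\mu_0$ is admissible and $L(\mu_0)=2C$.

## 3. Proof of the inequality

We may assume that the liberation gradient $j\in L^2$ exists. By (2), it suffices to show that $\mu$ is admissible and that
$$L(\mu_0)\le L(\mu)+\|j\|_2^2.\tag{3}$$

For a function $v$ on $\mathbb T$, define the symmetric kernel
$$K_v(\theta,\eta)=\frac{v(\theta)-v(\eta)}2\,\cot\frac{\theta-\eta}2\qquad(\theta\ne\eta).$$
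For smooth $v$, extend it continuously by $K_v(\theta,\theta)=v'(\theta)$. Since $0\le t\cot t\le1$ for $0<t\le\pi/2$, a real smooth $v$ with $v'\ge-1$ has $K_v\ge-1$. Likewise $|v'|\le1$ gives $|K_v|\le1$.

### Step 1. Testing the gradient on powers of $u$

We claim that every trigonometric polynomial $v$ satisfies
$$\iint K_v\,d\mu\,d\mu-b^2v'(0)-a^2v'(\pi)=-i\,\tau\big(j\,v(\Theta)\big).\tag{4}$$

Let $n\ge1$ and $c_k=\tau(u^k)$. By (1),
$$D(u^n)=\sum_{k=0}^{n-1}\tau(u^kr)\,\tau(su^{n-1-k})-\sum_{k=0}^{n-1}c_kc_{n-k}.$$
An alternating word of odd length is conjugate to its middle letter. So for odd $n$, each term of the first sum is $\tau(r)\tau(s)=b^2-a^2$. For even $n$, the terms alternate between $\tau(r)^2$ and $\tau(s)^2$, whose mean is $b^2+a^2$. In both cases the first sum equals $n(b^2+(-1)^na^2)$.

Now take $v(\theta)=e^{in\theta}$, and write $z=e^{i\theta}$, $\zeta=e^{i\eta}$. Then
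$$K_v=\frac i2(z+\zeta)\sum_{k=0}^{n-1}z^k\zeta^{n-1-k},\qquad\text{so}\qquad\iint K_v\,d\mu\,d\mu=i\sum_{k=0}^{n-1}c_kc_{n-k}.$$
Therefore
$$\iint K_v\,d\mu\,d\mu-b^2v'(0)-a^2v'(\pi)=-iD(u^n).\tag{5}$$
This is trivial for $n=0$, and it follows for $n<0$ by complex conjugation. Since $D(u^n)=\tau(ju^n)$, linearity gives (4).

### Step 2. Removing the diagonal

Under the hypotheses of [HU], $\mu$ is admissible by assumption. In general, admissibility follows from (4). Fix $t\in\mathbb T$ and put
$$g_n(\theta)=\frac1n\sum_{k=1}^n\frac{\sin k(\theta-t)}k.$$
Then $g_n\to0$ uniformly, $|g_n'|\le1$, and $g_n'\to\mathbf 1_{\{t\}}$ pointwise. Hence $K_{g_n}\to\mathbf 1_{\{(t,t)\}}$ pointwise and boundedly. In the limit, (4) gives
$$\mu\{t\}^2=b^2\,\mathbf 1_{t=0}+a^2\,\mathbf 1_{t=\pi}.$$
So $\mu$ is admissible. (That the existence of $j$ forces generic position is also [V, Lemma 12.5].)

It follows that the restriction of $\mu\otimes\mu$ to the diagonal is $b^2\delta_{(0,0)}+a^2\delta_{(\pi,\pi)}$. Its contribution to (4) cancels the two derivative terms. By Cauchy–Schwarz, every real trigonometric polynomial $v$ therefore satisfies
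$$\iint_{\ne}K_v\,d\mu\,d\mu\le\|j\|_2\,\|v\|_{L^2(\mu)}.\tag{6}$$

### Step 3. The monotone map

The restrictions of $\mu$ and $\mu_0$ to $(0,\pi)$ have no atoms and have equal mass. So the nondecreasing map
$$T(\theta)=\min\{t\in[0,\pi]:\mu_0((0,t))\ge\mu((0,\theta))\},\qquad0<\theta<\pi,$$
carries the first to the second. Put $T(0)=0$ and $T(\pi)=\pi$. Extend $T$ to an odd map of $\mathbb R$ with $T(\theta+2\pi)=T(\theta)+2\pi$. Then $T$ is nondecreasing on $\mathbb R$, and on $\mathbb T$ it carries $\mu$ to $\mu_0$. The displacement
$$v(\theta)=T(\theta)-\theta$$
is bounded, odd and $2\pi$-periodic.

We check that (6) holds for this $v$. Its Fejér means $v_n$ are uniformly bounded, odd, real trigonometric polynomials. They converge to $v$ at each continuity point of $v$, hence outside a countable set. They also agree with $v$ at $0$ and $\pi$, where all these functions vanish. Since $\mu$ has no other atoms, $v_n\to v$ $\mu$-almost everywhere and in $L^2(\mu)$.

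The Fejér kernel is a probability density, so $v_n$ inherits the inequality $v(\theta+h)-v(\theta)\ge-h$ for $h\ge0$. Thus $v_n'\ge-1$, and so $K_{v_n}\ge-1$. Fatou's lemma now shows that $K_v$ is integrable off the diagonal and satisfies (6).

### Step 4. Concavity

Since $(\log\sin)''=-1/\sin^2\le-1$ on $(0,\pi)$, we have
$$\log\sin Y\le\log\sin X+(Y-X)\cot X-\tfrac12(Y-X)^2$$
for $X\in(0,\pi)$ and $Y\in[0,\pi]$.

Represent two distinct points of $\mathbb T$ by real numbers with $0<\theta-\eta<2\pi$. Take $X=(\theta-\eta)/2$ and $Y=(T\theta-T\eta)/2$. Monotonicity of $T$ gives $Y\in[0,\pi]$, so
$$\ell(T\theta-T\eta)\le\ell(\theta-\eta)+K_v(\theta,\eta)-\tfrac18\big(v(\theta)-v(\eta)\big)^2.\tag{7}$$

Integrate (7) against $\mu\otimes\mu$ off the diagonal. The measures $\mu\otimes\mu$ and $\mu_0\otimes\mu_0$ have the same diagonal part, and $T\times T$ fixes it. So $T\times T$ carries the off-diagonal part of the first to that of the second, and the left side integrates to $L(\mu_0)$.

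Put $W=\|v\|_{L^2(\mu)}$. Since $v$ is odd and $\mu$ is even, $\int v\,d\mu=0$. Hence $(v(\theta)-v(\eta))^2$ integrates to $2W^2$. Using (6), we obtain
$$L(\mu_0)\le L(\mu)+\|j\|_2W-\tfrac14W^2\le L(\mu)+\|j\|_2^2.$$
This is (3), and the inequality is proved. ∎

## 4. The constant $\frac12$ is optimal

This section is not needed for the inequality.

Let $\sigma$ be an even probability measure on $\mathbb T$ with a smooth density that vanishes near $0$ and $\pi$. For $0<\varepsilon<1$, take the pair with $\alpha_{00}=1-\varepsilon$, the other $\alpha_{ij}$ zero, and $\tilde\nu=\varepsilon\sigma$. Then $\alpha=\beta=\varepsilon/2$, and $\mu=(1-\varepsilon)\delta_0+\varepsilon\sigma$ is admissible. These pairs also satisfy the hypotheses of [HU].

**Fisher information.** On the support of $\sigma$, put
$$h(\theta)=(1-\varepsilon)\cot\frac\theta2+\varepsilon\;{\rm p.v.}\!\int\cot\frac{\theta-\eta}2\,d\sigma(\eta),$$
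and put $h=0$ elsewhere. The principal value converges uniformly because the density is smooth. So $h$ is bounded and odd. Antisymmetry of the cotangent and $\int\cot(\theta/2)\,d\sigma=0$ give
$$\iint_{\ne}K_v\,d\mu\,d\mu=\int hv\,d\mu$$
for every trigonometric polynomial $v$.

Identity (5) was proved without using $j$. Together with the last display, it shows that $j:=ih(\Theta)$ satisfies $\tau(ju^n)=D(u^n)$ for all $n\in\mathbb Z$.

Every other reduced word $w$ has odd length, so $w=w^*=w^{-1}$ and $wuw=u^{-1}$. As $h$ is odd, $wjw=-j$, and hence $\tau(jw)=0$. All words have real trace, so $D(w)$ is real. Then $D(w)=-\overline{D(w)}$ forces $D(w)=0$. Thus $j$ is the liberation gradient, and for fixed $\sigma$,
$$\varphi^*(p:q)=\int h^2\,d\mu=\varepsilon\int\cot^2\frac\theta2\,d\sigma+O(\varepsilon^2).$$

**Entropy.** By (2),
$$-\chi_{\rm proj}(p,q)=C_\varepsilon+\varepsilon I(\sigma)+O(\varepsilon^2),$$
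where $C_\varepsilon$ does not depend on $\sigma$ and
$$I(\sigma)=-\int\ell\,d\sigma=\frac12\int\log\Big(1+\cot^2\frac\theta2\Big)\,d\sigma.$$
Since $\chi_{\rm proj}\le0$, we have $\liminf_{\varepsilon\to0}C_\varepsilon/\varepsilon\ge-I(\sigma)$ for every $\sigma$. Concentrating $\sigma$ near $\pi$ makes $I(\sigma)$ arbitrarily small, so $\liminf_{\varepsilon\to0}C_\varepsilon/\varepsilon\ge0$.

Consequently, for every $\sigma$,
$$\liminf_{\varepsilon\to0}\frac{-\chi_{\rm proj}(p,q)}{\varphi^*(p:q)}\ge\frac12\cdot\frac{\int\log\big(1+\cot^2(\theta/2)\big)\,d\sigma}{\int\cot^2(\theta/2)\,d\sigma}.$$
The right side tends to $\frac12$ as the support of $\sigma$ approaches $\pi$. ∎

This shows optimality among constants independent of the traces. We make no claim about the best constant for fixed $\alpha,\beta$.

## References

[CE] D. Cordero-Erausquin, *Some applications of mass transport to Gaussian-type inequalities*, Arch. Ration. Mech. Anal. 161 (2002).

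[CK] B. Collins and T. Kemp, *Liberation of projections*, J. Funct. Anal. 266 (2014); arXiv:1211.6037.

[H] T. Hamdi, *Free mutual information for two projections*, arXiv:1710.05986.

[HP] F. Hiai and D. Petz, *Large deviations for functions of two random projection matrices*, Acta Sci. Math. (Szeged) 72 (2006); arXiv:math/0504435.

[HPU] F. Hiai, D. Petz and Y. Ueda, *A free logarithmic Sobolev inequality on the circle*, Canad. Math. Bull. 49 (2006).

[HU] F. Hiai and Y. Ueda, *A log-Sobolev type inequality for free entropy of two projections*, Ann. Inst. H. Poincaré Probab. Statist. 45 (2009), 239–249; arXiv:math/0601171. Numbering follows the arXiv version.

[IU] M. Izumi and Y. Ueda, *Remarks on free mutual information and orbital free entropy*, Nagoya Math. J. 220 (2015), 45–66; arXiv:1306.5372.

[LP] M. Ledoux and I. Popescu, *Mass transportation proofs of free functional inequalities, and free Poincaré inequalities*, J. Funct. Anal. 257 (2009); arXiv:0903.3761.

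[OV] F. Otto and C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000).

[P] I. Popescu, *Free functional inequalities on the circle*, arXiv:1511.05274.

[V] D. Voiculescu, *The analogues of entropy and of Fisher's information measure in free probability theory VI: Liberation and mutual free information*, Adv. Math. 146 (1999).
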